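\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Non-Clairvoyant Scheduling with Predictions and Online Arrivals:\\ The Optimal Trade-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider preemptive non-clairvoyant scheduling with predictions when jobs arrive over time and the cost is the total weighted completion time. If an algorithm has competitive ratio $1+\eps$ on correct predictions (consistency), how large must its worst-case ratio (robustness) be? For one machine, unit weights and simultaneous arrivals, the deterministic answer was recently shown to be $\eps^{-1/2}+O(1)$. With release dates, the best known robustness was the $O(1/\eps)$ of time sharing. We show that neither rate is the true one, and we determine the true rate in models ranging from a single machine to arbitrary packing constraints. On one machine with unit weights, the optimal deterministic robustness is
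\[
\tfrac23\,\eps^{-2/3}+O(\eps^{-1/2}),
\]
and it is attained with one predicted size per job, given on arrival. With weights and unrelated machines, and more generally on support-submodular polytopes, the optimal robustness is $\Theta(\eps^{-2/3})$ for deterministic and randomized algorithms alike. Our algorithm for this setting degrades linearly with the prediction error. For arbitrary packing constraints, the optimal deterministic robustness is $\Theta(\eps^{-6/7})$. The new exponents come from an effect that needs arrivals: a job that is slightly late because of hedging collides with the jobs released next.
\end{abstract}

\section{Introduction}

A non-clairvoyant scheduler learns the size of a job only when the job completes. For the total completion time on one machine, this ignorance costs exactly a factor $2$~\cite{MPT94}. The same factor is achievable with weights and release dates~\cite{JSSW22}. Constant factors are known on unrelated machines and under arbitrary packing constraints~\cite{IKM18,JLM26,JLZ26a}.

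Predictions allow one to do better. In the learning-augmented framework~\cite{LV21,PSK18}, the scheduler receives advice that may be wrong. Its \emph{consistency} is its competitive ratio when the advice is correct, and its \emph{robustness} is its ratio when the advice is arbitrary. The standard way to obtain both is time sharing: a fraction of about $\eps$ of the capacity is reserved for an algorithm that ignores the advice. This gives consistency $1+\eps$ and robustness $O(1/\eps)$. Time sharing was introduced for one machine by Purohit, Svitkina and Kumar~\cite{PSK18}, and extended to release dates, weights and unrelated machines in~\cite{BDKLP22,LM22}.

For one machine and jobs that are all present at time $0$, the optimal trade-off is now known. Wei and Zhang~\cite{WZ20} proved that deterministic algorithms need robustness $\Omega(\eps^{-1/2})$, and Li, Christianson and Li~\cite{LCL26} matched this order. Benomar and Perchet~\cite{BP26} found the exact deterministic frontier, which is $\eps^{-1/2}+\frac16+O(\sqrt\eps)$ for small $\eps$. They expected their approach to extend to release dates, weights and parallel machines. To our knowledge, with release dates no algorithm better than time sharing was known, even on one machine, and no lower bound beyond those for simultaneous arrivals.

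\subsection{Contributions}

We determine the optimal order of the trade-off with release dates (Table~\ref{tab:results}). It is strictly worse than without release dates, already on one machine with unit weights. It is strictly better than time sharing, even under arbitrary packing constraints.

We use three kinds of predictions, defined in Section~\ref{sec:prelim}: \emph{predicted sizes}, given on arrival; a \emph{plan}, which is a suggested schedule revealed online; and a \emph{forecast} of the whole instance, given at time $0$. A forecast is the most informative of the three, and all our lower bounds hold with a forecast.

\begin{theorem}[One machine]\label{thm:single}
On one machine with unit weights and release dates, the best consistency of a deterministic $R$-robust algorithm is
\[
1+\Big(\frac{2}{3R}\Big)^{3/2}+O(R^{-7/4})\qquad\text{as }R\to\infty .
\]
The upper bound uses only predicted sizes, and the lower bound holds with a forecast. Equivalently, the optimal robustness at consistency $1+\eps$ is $\frac23\eps^{-2/3}+O(\eps^{-1/2})$.
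\end{theorem}

So the guarantee of~\cite{BP26} does not survive release dates, for any algorithm. Our second result shows that the exponent does not get worse with weights and heterogeneous machines. It covers the \emph{support-submodular} polytopes of~\cite{JLZ26a}, which include identical, related and unrelated machines and all polymatroids. Below, $p$ and $\hat p$ are the true and the predicted sizes, $\hat A$ is the cost that the plan promises, and $\Phi(e)$ is the optimal cost for sizes $e$ without release dates.

\begin{theorem}[Unrelated machines and beyond]\label{thm:ss}
For every $R\ge2^{12}$ there is a deterministic $R$-robust algorithm for support-submodular polytopes with weights and release dates whose cost, for every plan, is at most
\[
\big(1+O(R^{-3/2})\big)\,\OPT+\big(1+O(R^{-1/2})\big)\,(\hat A-\OPT)^++O(R^{3/2})\,\Phi\big((p-\hat p)^+\big).
\]
In particular, its consistency is $1+O(R^{-3/2})$.
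\end{theorem}

\begin{theorem}[Randomization]\label{thm:rand}
For every $R\ge2$, every randomized $R$-robust algorithm has consistency at least $1+\frac16(6R)^{-3/2}$, even with a forecast, on one machine with three weighted jobs.
\end{theorem}

Thus the optimal robustness for weighted jobs is $\Theta(\eps^{-2/3})$, with or without randomization, on one machine, on unrelated machines, and on every class in between. Our last result settles the exponent in the general polytope scheduling problem of~\cite{IKM18}. It shows that Theorem~\ref{thm:ss} needs its structural assumption.

\begin{theorem}[Arbitrary polytopes]\label{thm:psp}
On arbitrary polytopes with weights, release dates and a forecast, the best consistency of a deterministic $R$-robust algorithm is $1+\Theta(R^{-7/6})$ as $R\to\infty$.
\end{theorem}

All hidden constants are absolute. In particular they do not depend on the numbers of jobs and machines. We determine the leading constant only in Theorem~\ref{thm:single}, and we make no claim about running time in Theorems~\ref{thm:ss} and~\ref{thm:psp}.

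\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
setting & algorithms & previous bounds & this paper\\\midrule
one machine, unit weights, no release dates & deterministic & $\eps^{-1/2}+O(1)$~\cite{BP26} & \\
one machine, unit weights & deterministic & $\Omega(\eps^{-1/2})$, $O(\eps^{-1})$ & $(\frac23+o(1))\,\eps^{-2/3}$\\
one machine or unrelated machines, weights & deterministic & $\Omega(\eps^{-1/2})$, $O(\eps^{-1})$ & $\Theta(\eps^{-2/3})$\\
one machine or unrelated machines, weights & randomized & $O(\eps^{-1})$ & $\Theta(\eps^{-2/3})$\\
arbitrary polytopes, weights & deterministic & $\Omega(\eps^{-1/2})$, $O(\eps^{-1})$ & $\Theta(\eps^{-6/7})$\\
\bottomrule
\end{tabular}
\caption{Optimal robustness at consistency $1+\eps$. All rows but the first have release dates. Their previous upper bounds are time sharing~\cite{PSK18,LM22} applied to an optimal plan, and their previous lower bounds come from instances without release dates~\cite{WZ20,BP26}.}
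\label{tab:results}
\end{table}

\paragraph{Organization.} Section~\ref{sec:prelim} defines the model, Section~\ref{sec:algo} presents the two main algorithms, and Section~\ref{sec:overview} outlines their analysis. Section~\ref{sec:disc} lists open problems. The complete proofs are in the appendix.

\subsection{Technical overview}

\paragraph{Why arrivals hurt.} A robust algorithm must \emph{hedge}: it must give some processing to waiting jobs, in case they are much shorter than predicted. Take $n\approx\frac32R$ unit jobs at time $0$. The optimum finishes one of them at time $1$. An $R$-robust algorithm cannot, and all its jobs then have at least $\delta=\frac2{3R}$ left. Without arrivals this costs only about $n\delta$. Now release $m$ jobs of size $\delta$ at time $1$. Either they wait for the late job or the late job waits for them, and both choices cost $m\delta$. The optimum is about $\frac12(n^2+m^2\delta)$. With $m=n/\sqrt\delta$, the relative loss is $\sqrt\delta/n\approx(\frac2{3R})^{3/2}$. The algorithm cannot count on the new jobs to justify hedging less, since they may never come.

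\paragraph{Debts instead of delays.} If hedging simply postpones the plan, then all later jobs are delayed, and the loss can be of order $1/R$. Our algorithm keeps the plan on time. It takes the capacity for hedging from the jobs that the plan is running, which creates \emph{debts}, and it repays these debts in the background with a small share of the capacity.

\paragraph{The value of a head start.} The debts are small because an optimal plan cannot keep much weight waiting for long while it does work of little value. Otherwise it would be better to move that work to the background and give the waiting jobs a head start. With arrivals, it is not clear that a head start helps, since later jobs pin the schedule in place. We prove that on support-submodular polytopes it is worth an amount linear in its length. On arbitrary polytopes it may be worth only a quadratic amount. This difference produces the two exponents.

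\subsection{Related work}

\paragraph{Scheduling with predictions.} Besides the works above, order predictions were introduced in~\cite{LM22}, partial predictions in~\cite{BP24} and progress signals in~\cite{BCLS25}. Tu, Liu and Shen~\cite{TLS26} obtain robustness $O(\eps^{-1/2})$ for weighted jobs on one machine without release dates. Predictions of a whole future input have been used, for instance, in energy-efficient scheduling~\cite{BPSW23}.

\paragraph{Optimal trade-offs.} The closest work is~\cite{BP26}, and we borrow three ideas from it. The first is to hedge only as much as an invariant requires, where the invariant compares the cost paid so far with the optimum of the work done so far. This follows the threat-based approach of~\cite{EFKT01}. The second is to account for costs by layers. The third, which goes back to~\cite{WZ20}, is the adversary that ends all unfinished jobs at once.

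\paragraph{Polytope scheduling.} The model is due to Im, Kulkarni and Munagala~\cite{IKM18}. Superadditivity of the optimum was first used to analyze Proportional Fairness in~\cite{JLM26}, and a related supermodularity property is central in~\cite{CIP25}. J\"ager, Lindermayr and Zondervan~\cite{JLZ26a} proved that the optimum without release dates is concave exactly on support-submodular polytopes. Concavity fails with release dates, and Lemma~\ref{lem:super} recovers the consequence of it that we need. Its proof uses covering prices in the sense of~\cite{JLZ26a,JLZ26b}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.} Job $j$ has a release date $r_j\ge0$, a weight $w_j>0$ and a size $p_j>0$. We write $w(S)=\sum_{j\in S}w_j$. A downward-closed polytope $\cP\subseteq\mathbb R^n_{\ge0}$, in which every job can have a positive rate, lists the feasible rate vectors. One machine is the case $\cP=\{y\ge0:\sum_jy_j\le1\}$. A schedule is a measurable function $y(t)\in\cP$ with $y_j(t)=0$ for $t<r_j$. The completion time $C_j$ is the first time $t\ge r_j$ with $\int_0^ty_j\ge p_j$. Any rate offered to a completed job is discarded. The cost is $\sum_jw_jC_j$, and $\OPT$ is its minimum. In auxiliary instances we allow size $0$, in which case $C_j=r_j$.

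An algorithm learns the existence, the weight and the constraints of job $j$ at time $r_j$, and its size at time $C_j$. Job $j$ is \emph{active} during $[r_j,C_j)$. With $W(t)$ the active weight, the \emph{flow} so far is $F(t)=\int_0^tW$, and the cost is $\sum_jw_jr_j+F(\infty)$.

\paragraph{Predictions.}
\begin{itemize}[nosep]
\item With \emph{predicted sizes}, job $j$ arrives with a number $\hat p_j\ge0$. The prediction is correct if $\hat p=p$.
\item A \emph{plan} consists of predicted sizes and a schedule $\hat y$ that completes the sizes $\hat p$, where $\hat y(t)$ is revealed at time $t$. Its completion times are $\hat C_j$ and its cost is $\hat A$. It is correct if $\hat p=p$ and $\hat A=\OPT$.
\item A \emph{forecast} is a whole instance, given at time $0$. It is correct if it equals the true instance.
\end{itemize}
On one machine with unit weights, predicted sizes yield a plan, because Shortest Remaining Processing Time first (SRPT) is optimal~\cite{Sch68}. With weights, no online algorithm is optimal even if it knows the sizes~\cite{EvS03}, so consistency close to $1$ requires more than sizes. A forecast yields a plan: follow an optimal schedule of the forecast, and give predicted size $0$ to unexpected jobs.

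Consistency is the supremum of $\ALG/\OPT$ over instances with a correct prediction. Robustness is the supremum over all instances and predictions. For randomized algorithms, $\ALG$ is the expected cost against an oblivious adversary.

\paragraph{The static optimum.} Let $\Phi(e)$ be the optimal cost for sizes $e$ when all release dates are $0$. It is monotone and positively homogeneous, and $\Phi(p)\le\OPT$. On one machine, Smith's rule~\cite{Smi56} gives
\begin{equation}\label{eq:smith}
\Phi(e)=\sum_jw_je_j+\sum_{i<j}\min(w_je_i,w_ie_j).
\end{equation}

\paragraph{Proportional Fairness.} Let $\PF(S)$ be the vector of $\cP$ supported on $S$ that maximizes $\sum_{j\in S}w_j\log y_j$, with $\PF(\emptyset)=0$. The algorithm PF runs this vector on the active set. For $\pi\ge0$, let $v_\pi(S)$ be the maximum of $\pi\cdot y$ over the vectors $y\in\cP$ supported on $S$. The polytope is \emph{support-submodular} if $v_\pi$ is a submodular set function for every $\pi\ge0$. We use the following results.

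\begin{theorem}[\cite{JLZ26a}; part (b) is from~\cite{JLM26}]\label{thm:known}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Unrelated machines and polymatroids are support-submodular. On every support-submodular polytope, $\Phi$ is concave, and hence $\Phi(e+e')\ge\Phi(e)+\Phi(e')$.
\item On every polytope, $\Phi(\PF(S))\ge w(S)/2$.
\item On every polytope, PF is $4$-competitive with arbitrary release dates.
\end{enumerate}
\end{theorem}

\section{Commit and Repay}\label{sec:algo}

\paragraph{The algorithm.} \emph{Commit and Repay} ($\CR_K$, Algorithm~\ref{alg:cr}) proves Theorem~\ref{thm:ss}. It has a parameter $K\ge2^{10}$, and we set $\eta=K^{-3/2}$ and $\lambda=1-\eta$. It follows the plan on the clock $\lambda t$. Let $\hat g(s)=\int_0^s\hat y$ be the work of the plan up to time $s$. An active job is \emph{overdue} at time $t$ if $\hat C_j\le\lambda t$. With minima of vectors taken coordinatewise, define
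\begin{equation}\label{eq:H}
\Psi(t)=\Phi\big(\min\{p,\tfrac12\hat g(\lambda t)\}\big),\qquad H(t)=\max_{0\le t'\le t}\Big(\frac{F(t')}K-\Psi(t')\Big).
\end{equation}
Here $\Psi$ is a lower bound on $\OPT$ that following the plan has certified. The quantity $H$ measures how much more must be certified by hedging.

\begin{algorithm}[ht]
\caption{Commit and Repay $\CR_K$}\label{alg:cr}
\KwIn{a plan $(\hat p,\hat y)$, a parameter $K\ge2^{10}$}
at each time $t$ with active set $S_t\neq\emptyset$ and overdue set $O_t$, let $a(t)=H'(t)/W(t)$ and run
\[
y(t)=\underbrace{\lambda\,(1-a(t))\,\hat y(\lambda t)}_{\text{commit}}\;+\;\underbrace{\lambda\,a(t)\,\PF(S_t)}_{\text{hedge}}\;+\;\underbrace{\eta\,\PF(O_t)}_{\text{repay}}
\]
\end{algorithm}

The algorithm is well defined. The function $\Psi$ is continuous and non-decreasing, so $H$ is non-decreasing and its increments are at most those of $F/K$. Hence $H(t)=\int_0^taW$ with $0\le a\le1/K$. An unfinished job has therefore received at least $\frac12\hat g_j(\lambda t)$, and the size of a finished job is known, so the algorithm knows $\Psi(t)$. Finally, $\Psi$ depends only on the input, and $W$ is constant between consecutive releases and completions. So~\eqref{eq:H} determines the run from one such event to the next.

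\paragraph{One machine.} To obtain the optimal constant, we let SRPT decide when debts are repaid. The \emph{predicted residual} of an active job is $\hat p_j$ minus the processing that it has received; it may be negative. We call its possible values \emph{layers}. The \emph{committed} job is an active job with the smallest predicted residual. A job \emph{sweeps} a layer if its predicted residual passes that layer while it is committed. \emph{Layered SRPT} ($\LS_K$, Algorithm~\ref{alg:ls}) hedges only during the first few sweeps of each layer.

\begin{algorithm}[ht]
\caption{Layered SRPT $\LS_K$}\label{alg:ls}
\KwIn{predicted sizes, a parameter $K\ge6$}
$N\gets$ the number of active jobs;\quad $j\gets$ the committed job\;
$k\gets1+{}$the number of jobs that have swept the layers just below the predicted residual of $j$\;
$a\gets\frac2{K-2}\big(1-\frac{Kk}N\big)^+$\;
run $j$ at rate $1-a$ and every other active job at rate $\frac a{N-1}$, updating $N$, $j$, $k$ and $a$ continuously\;
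\end{algorithm}

We have $a\le\frac12$, and $a>0$ only if $N>K$. So the committed job runs strictly faster than the others, and it changes only at releases and completions. The layers swept by a job thus form a finite union of intervals, and the rates change finitely many times.

\section{Overview of the analysis}\label{sec:overview}

\subsection{Commit and Repay}

By construction $F\le K(\Psi+H)$. Both $\Psi$ and $H$ are $O(\OPT)$, which gives robustness $O(K)$.

Suppose now that the plan is correct. Let $g$ be its work up to the last time at which the algorithm hedges, and let $\hat F$ be its flow up to that time. Since the algorithm hedges then, $\hat F$ is roughly at least $K\Phi(g)$. The head start lemma (Lemma~\ref{lem:head}) says that removing $g$ from the instance saves at least $\hat F/2$. Putting $g$ back in the background, with a share $x$ of the capacity, costs $O(x\,\OPT+\Phi(g)/x)$. As the plan is optimal,
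\[
K\,\Phi(g)\lesssim\hat F\lesssim\sqrt{\Phi(g)\,\OPT},\qquad\text{so}\qquad\Phi(g)\lesssim\OPT/K^2 .
\]
The debts are at most $g/K$, so their static optimum is $O(\OPT/K^3)$. Repaying them with a share $\eta$ costs $O(\eta\,\OPT+\OPT/(K^3\eta))$, which explains the choice $\eta=K^{-3/2}$.

\subsection{The constant on one machine}

Let $n_s$ be the number of jobs larger than $s$. The total hedging time $\delta$ of $\LS_K$ is at most about $\frac8{27}K^{-3}\int n_s^2\,ds$. We show that, up to lower-order terms, the whole loss is that of one extra job of size $\delta$ that every arriving job meets. This loss is $\int_0^\delta n_s\,ds$. The layers above $\delta$ create the debt, and the layers below $\delta$ suffer from it. The loss is largest when each range holds half of the optimum, as in the lower bound instance.

\subsection{Arbitrary polytopes}

On an arbitrary polytope, removing $g$ is only guaranteed to save $\Omega(\hat F^2/\OPT)$. We obtain this saving by running in advance the most valuable short window of the plan. The computation above then gives $\Phi(g)\lesssim K^{-4/3}\,\OPT$ and a loss of order $K^{-7/6}$. The lower bound uses waiting jobs that are processed as a by-product of future jobs, so that a head start is indeed worth no more than this.

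\section{Discussion}\label{sec:disc}

With release dates, the optimal robustness at consistency $1+\eps$ has order $\eps^{-2/3}$ from one machine up to unrelated machines. For deterministic algorithms under arbitrary packing constraints, it has order $\eps^{-6/7}$. Several questions remain.

\paragraph{Constants.} We do not know the exact frontier for a fixed $R$. Nor do we know whether the constant $\frac23$ remains optimal with weights or with several machines.

\paragraph{Randomization.} Theorem~\ref{thm:rand} uses weights. With unit weights, probing a few random jobs might improve the exponent. On arbitrary polytopes, our results place the randomized exponent between $\frac23$ and $\frac67$.

\paragraph{Weaker predictions.} Can the upper bound of Theorem~\ref{thm:psp} be obtained from a plan revealed online? What is the trade-off when only a priority order is predicted?

\newpage
\appendix
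\part*{Appendix: complete proofs}

Appendix~\ref{app:prelim} collects basic facts. Appendix~\ref{app:cr} proves Theorem~\ref{thm:ss}, and Appendix~\ref{app:ls} proves the upper bound of Theorem~\ref{thm:single}. Appendix~\ref{app:lb} proves the lower bound of Theorem~\ref{thm:single} and Theorem~\ref{thm:rand}. Appendix~\ref{app:psp} proves Theorem~\ref{thm:psp}.

\section{Preliminaries}\label{app:prelim}

\paragraph{The optimum.} An optimal schedule exists. Indeed, once the order of all releases and completions is fixed, the problem is a linear program in the lengths of the intervals between them and the work done in each interval. The optimal cost is non-decreasing in the sizes. It is also Lipschitz in the sizes: extra work on job $j$ can be inserted at time $C_j$, at the maximum rate of $j$, by postponing the rest of the schedule.

\paragraph{Time sharing.} Let a schedule $y$ have completion times $C_j$, and let $0<x\le1$. The rates $x\,y(xt)$ use a share $x$ of the capacity, respect the release dates, and complete job $j$ at time $C_j/x$. So if sizes $f$ and $f'$ have schedules of costs $A$ and $A'$, then sizes $f+f'$ have a schedule of cost at most
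\begin{equation}\label{eq:share}
\inf_{0<x<1}\Big(\frac A{1-x}+\frac{A'}x\Big)=\big(\sqrt A+\sqrt{A'}\big)^2 .
\end{equation}
In particular, $\Phi(f+f')\le2\Phi(f)+2\Phi(f')$.

\begin{lemma}\label{lem:pf}
Let $\cP$ be support-submodular. If sets $S_t$ and shares $b(t)\ge0$ satisfy $\int b(t)\,\PF(S_t)\,dt\le d$ coordinatewise, then $\int b(t)\,w(S_t)\,dt\le2\Phi(d)$.
\end{lemma}
\begin{proof}
Group the times by the set $S_t$, so that the integral becomes a finite sum. Then use monotonicity and homogeneity of $\Phi$, and Theorem~\ref{thm:known}(a) and~(b).
\end{proof}

The next lemma is the adversary of~\cite{WZ20,BP26}.

\begin{lemma}[Freezing]\label{lem:freeze}
Consider a run of a deterministic $R$-robust algorithm in which no job is released during $(0,t)$ and no job completes before time $t$. Let $S$ be the set of jobs released at time $0$, and let $e$ be the work that they have received by time $t$. Then $t\,w(S)\le R\,\Phi(e)$.
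\end{lemma}
\begin{proof}
Keep the prediction, and let the true instance consist only of the jobs of $S$, with sizes $e_j+\gamma$. The algorithm observes the same events before time $t$, so it behaves in the same way and completes no job before $t$. Its cost is at least $t\,w(S)$, and the optimum tends to $\Phi(e)$ as $\gamma\to0$.
\end{proof}

\section{Robustness and consistency of $\CR_K$}\label{app:cr}

Throughout this section, $\cP$ is support-submodular.

\subsection{The value of a head start}

Fix a time $s$. For a vector of sizes $f\ge0$, let $V(f)$ be the minimum of $\sum_jw_j(C_j-\rho_j)$ when job $j$ has size $f_j$ and release date $\rho_j=\max(r_j,s)$. Call job $j$ \emph{old} if $r_j\le s$.

\begin{lemma}[Superadditivity with future arrivals]\label{lem:super}
If $f,z\ge0$ and $z$ is supported on old jobs, then $V(f+z)\ge V(f)+\Phi(z)$.
\end{lemma}
\begin{proof}
In Steps 1--3, $f>0$ is a point at which $V$ is differentiable, and $\pi=\nabla V(f)\ge0$. Fix an optimal schedule for $f$ that gives no rate to completed jobs.

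\medskip\noindent\textbf{Step 1: one job.} Let $A_j=\{i:\rho_i<C_j\le C_i\}$ be the set of jobs active just before $C_j$. We claim that
\begin{equation}\label{eq:marg}
v_\pi(A_j)-v_\pi(A_j\setminus\{j\})\ge w_j .
\end{equation}
For small $\gamma>0$, the active set is $A_j$ throughout $(C_j-\gamma,C_j)$. On this interval, replace the rates by a vector that attains $v_\pi(A_j\setminus\{j\})$. Let $f'$ be the total work that the modified schedule delivers. Then $\|f'-f\|=O(\gamma)$, and
\[
\pi\cdot(f'-f)\ge-\gamma\big(v_\pi(A_j)-v_\pi(A_j\setminus\{j\})\big).
\]
As a schedule for the sizes $f'$, it completes $j$ by time $C_j-\gamma$ and every other job $i$ by time $C_i$. So $V(f')\le V(f)-w_j\gamma$. Since $V(f')=V(f)+\pi\cdot(f'-f)+o(\gamma)$, letting $\gamma\to0$ gives~\eqref{eq:marg}.

\medskip\noindent\textbf{Step 2: sets of old jobs.} Let $S$ be a non-empty set of old jobs, and let $j$ be the first of them to complete. Then $S\subseteq A_j$. By submodularity and~\eqref{eq:marg}, $v_\pi(S)-v_\pi(S\setminus\{j\})\ge w_j$. By induction, $v_\pi(S)\ge w(S)$.

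\medskip\noindent\textbf{Step 3: $\pi\cdot z\ge\Phi(z)$.} Schedule the sizes $z$ without release dates by always running a vector that attains $v_\pi(S)$, where $S$ is the set of unfinished jobs. By Step~2 this vector is non-zero, so all jobs complete. The cost accrues at rate $w(S)$. The inner product of $\pi$ with the remaining sizes starts at $\pi\cdot z$ and falls at rate $v_\pi(S)\ge w(S)$. So the cost is at most $\pi\cdot z$.

\medskip\noindent\textbf{Step 4: integration.} The function $V$ is Lipschitz. By the theorems of Rademacher and Fubini, for almost every $f>0$ it is differentiable at almost every point of the segment from $f$ to $f+z$. Integrating Step~3 along this segment proves the lemma for such $f$. The general case follows by continuity.
\end{proof}

For a plan, let $\hat F(s)=\sum_jw_j(\min(\hat C_j,s)-r_j)^+$ be its flow up to time $s$.

\begin{lemma}[Head start]\label{lem:head}
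Let $0\le f\le\hat p-\hat g(s)$. With the original release dates, the sizes $f$ have a schedule of cost at most $\hat A-\hat F(s)/2$.
\end{lemma}
\begin{proof}
Here and below we assume that the plan gives no rate to jobs that it has completed, so $\hat g\le\hat p$. After time $s$, the plan delivers at least $f$. Hence
\[
\hat A=\sum_jw_jr_j+\hat F(s)+\sum_jw_j(\hat C_j-\rho_j)^+\ \ge\ \sum_jw_jr_j+\hat F(s)+V(f).
\]
Run PF on the sizes $f$ during $[0,s]$. Let $z\le f$ be the work that it does, and let $X$ be its flow up to time $s$. A job with $f_j>0$ has $\hat C_j>s$, so $X\le\hat F(s)$. By Lemma~\ref{lem:pf}, $\Phi(z)\ge X/2$. From time $s$ on, continue optimally. By Lemma~\ref{lem:super}, the total cost is
\[
\sum_jw_jr_j+X+V(f-z)\ \le\ \sum_jw_jr_j+V(f)+\frac X2\ \le\ \hat A-\frac{\hat F(s)}2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ss}}

We run $\CR_K$ with $K=R/4$.

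\medskip\noindent\textbf{Step 1: robustness.} By~\eqref{eq:H}, $F\le K(\Psi+H)$ at all times. Clearly $\Psi\le\Phi(p)$. The hedge serves only active jobs, so it delivers at most $p$ in total. Lemma~\ref{lem:pf} then gives $\lambda H\le2\Phi(p)$. So $F$ is bounded, every job completes, and
\[
\ALG\le\sum_jw_jr_j+K\Big(1+\frac2\lambda\Big)\Phi(p)\le4K\,\OPT .
\]

\medskip\noindent\textbf{Step 2: the debts.} Let $\bar t$ be the first time at which $H$ reaches its final value, and let $s=\lambda\bar t$. Then $a=0$ almost everywhere after $\bar t$, and $F(\bar t)\ge K\Psi(\bar t)$. Put
\[
u=(p-\hat p)^+,\qquad g=\min\{p,\hat g(s)\},\qquad U=\Phi(u),\qquad G=\Phi(g),\qquad E=(\hat A-\OPT)^+ .
\]
Since $g/2\le\min\{p,\hat g(s)/2\}$, we have $G\le2\Psi(\bar t)$, and so
\begin{equation}\label{eq:tight}
KG/2\le F(\bar t).
\end{equation}
A job $j$ that becomes overdue has by then received at least $\hat p_j-\hat g_j(s)/K$ from the commit term. Its remaining size $d_j$ therefore satisfies
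\[
d_j\le p_j-\hat p_j+\hat g_j(s)/K\le u_j+g_j/K .
\]
The last inequality is clear if $\hat g_j(s)\le p_j$. Otherwise $p_j<\hat g_j(s)\le\hat p_j$, and the middle expression is at most $p_j-(1-1/K)\hat p_j\le p_j/K=g_j/K$.

Let $L=\int w(O_t)\,dt$ be the flow of the overdue jobs. The repay term delivers at most $u+g/K$. By Lemma~\ref{lem:pf} and~\eqref{eq:share},
\begin{equation}\label{eq:L}
L\le\frac2\eta\,\Phi(u+g/K)\le4K^{3/2}U+4K^{1/2}G .
\end{equation}
An active job is overdue from time $\hat C_j/\lambda$ on. Hence $\ALG\le\hat A/\lambda+L$, and
\begin{equation}\label{eq:F}
F(\bar t)\le L+\sum_jw_j\big(\min(\bar t,\hat C_j/\lambda)-r_j\big)^+\le L+\frac{\hat F(s)+\eta\,\OPT}\lambda .
\end{equation}
The second inequality uses $\sum_jw_jr_j\le\OPT$.

\medskip\noindent\textbf{Step 3: a good plan has little early flow.} Let $f=p-u-g=(\min\{p,\hat p\}-\hat g(s))^+$, so that $0\le f\le\hat p-\hat g(s)$. For $0<x<1$, build a schedule for $p$ from two parts.
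\begin{itemize}[nosep]
\item With a share $1-x$, run the schedule of Lemma~\ref{lem:head} for the sizes $f$, slowed down accordingly.
\item With a share $x$, run PF on the sizes $u+g$ with the original release dates. By Lemma~\ref{lem:pf}, the flow of this part is at most $2\Phi(u+g)/x\le4(U+G)/x$.
\end{itemize}
The completion time of a job in the first part is at least its release date. So its overall completion time is at most its completion time in the first part plus the time it is active in the second. Therefore
\[
\OPT\le\frac{\hat A-\hat F(s)/2}{1-x}+\frac{4(U+G)}x,\qquad\text{and so}\qquad\hat F(s)\le2E+2x\,\OPT+\frac{8(U+G)}x .
\]

\medskip\noindent\textbf{Step 4: conclusion.} Take $x=64/K$ in Step~3, and combine the result with~\eqref{eq:tight}, \eqref{eq:L} and~\eqref{eq:F}:
\[
\frac K2\,G\le\Big(4K^{1/2}+\frac K{8\lambda}\Big)G+O\Big(K^{3/2}U+E+\frac\OPT K\Big).
\]
For $K\ge2^{10}$, the coefficient of $G$ on the right is at most $\frac K8+\frac K4$. So $G=O(K^{1/2}U+E/K+\OPT/K^2)$. By~\eqref{eq:L},
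\[
L=O\big(K^{3/2}U+K^{-1/2}E+K^{-3/2}\,\OPT\big).
\]
The theorem follows from $\ALG\le(\OPT+E)/\lambda+L$.\qed

\section{Robustness and consistency of $\LS_K$}\label{app:ls}

This section concerns one machine with unit weights. We show that $\LS_K$ is $(K+1)$-robust and has consistency $1+(\frac2{3K})^{3/2}+O(K^{-7/4})$. Taking $K=R-1$ gives the upper bound of Theorem~\ref{thm:single}.

\subsection{Robustness}

\begin{lemma}
For every instance and all predicted sizes, $\LS_K$ costs at most $(K+1)\,\OPT$.
\end{lemma}
\begin{proof}
Write $p=g+b$, where $g_j$ is the work that job $j$ receives while it is committed. Let $I_j$ be the set of layers that $j$ sweeps, so that $|I_j|=g_j$. By~\eqref{eq:smith},
\[
\Phi(g)\ge\sum_j|I_j|+\sum_{i<j}|I_i\cap I_j|=\int k\,(1-a)\,dt .
\]
The equality holds because a layer of $I_i\cap I_j$ is counted in $k$ once, at the later of the two sweeps. One unit of work spread equally over $N-1$ jobs has static optimum $N/2$. By superadditivity, $\Phi(b)\ge\int aN/2\,dt$, and
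\[
\Phi(p)\ge\int\Big(k+a\Big(\frac N2-k\Big)\Big)dt .
\]
If $k\ge N/K$, then $a=0$ and the integrand is at least $N/K$. Otherwise it is at least $k+aN\frac{K-2}{2K}=N/K$. So the total flow is at most $K\Phi(p)\le K\,\OPT$. Adding $\sum_jr_j\le\OPT$ proves the lemma.
\end{proof}

\subsection{The hedging time}

From now on $\hat p=p$, so predicted residuals are true residuals. Let $\kappa=K-4$ and
\[
n_s=|\{j:p_j>s\}|,\qquad M(\sigma)=\int_0^\sigma n_s\,ds=\sum_j\min(p_j,\sigma),\qquad Q=\int_0^\infty n_s^2\,ds .
\]
By~\eqref{eq:smith}, $\Phi(p)=\int\frac12n_s(n_s+1)\,ds$, so $Q\le2\,\OPT$. Let $\delta(\sigma)$ be the integral of $a(t)$ over the times at which the residual of the committed job is less than $\sigma$. Let $\delta=\delta(\infty)$ be the total hedging time.

\begin{lemma}\label{lem:hedge}
For every $\sigma\ge0$,
\[
\delta(\sigma)\le\frac{M(\sigma)}{\kappa^2},\qquad\delta-\delta(\sigma)\le\frac8{27\kappa^3}\int_\sigma^\infty n_s^2\,ds,\qquad\int aN\,dt\le\frac Q{\kappa^2}.
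\]
\end{lemma}
\begin{proof}
When layer $s$ is swept, every active job has residual at least $s$. So $N\le n_s$, unless $s$ is a job size. The successive sweeps of a layer have $k=1,2,\dots$. During a sweep, the hedging time per unit of layer is
\[
\frac a{1-a}\le\frac2\kappa\Big(1-\frac k\nu\Big)^+,\qquad\text{where }\nu=\frac{n_s}K .
\]
The sum $\sum_{k\ge1}(1-k/\nu)^+$ vanishes for $\nu\le1$. For $\nu>1$ and $m=\lfloor\nu\rfloor$, it equals
\[
\frac{m(2\nu-1-m)}{2\nu}\le\frac{(\nu-\frac12)^2}{2\nu}\le\min\Big\{\frac\nu2,\ \frac{4\nu^2}{27}\Big\},
\]
because $(\nu-\frac12)^2/\nu^3$ is largest at $\nu=\frac32$. So the hedging time per unit of layer $s$, over all sweeps, is at most $\min\{n_s/\kappa^2,\ 8n_s^2/(27\kappa^3)\}$. Integrating over $s$, and using $N\le n_s$ for the third bound, proves the lemma.
\end{proof}

\subsection{Comparison with SRPT}

Fix an order of arrival, breaking ties arbitrarily. For a schedule with residuals $x_i$, define the \emph{truncated volume} $\Lambda(s)=\sum_i\min(x_i,s)$, where the sum is over the jobs that have arrived. Let $\Lambda_j$ and $\Lambda_j^*$ be the values of $\Lambda(p_j)$ just before the arrival of $j$, under $\LS_K$ and under SRPT respectively.

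The potential $\Phi(x)$ starts and ends at $0$. By~\eqref{eq:smith}, it jumps by $p_j+\Lambda(p_j)$ when $j$ arrives. Between arrivals, it falls at rate at least $(1-a)N$ under $\LS_K$. Under SRPT it falls at a rate equal to the number of active jobs. Since SRPT is optimal,
\begin{equation}\label{eq:excess}
\ALG-\OPT\le\int aN\,dt+\sum_j(\Lambda_j-\Lambda_j^*).
\end{equation}

Call a schedule \emph{slow} if its total rate at each time $t$ is at most $1-a(t)$, where $a$ is taken from the run of $\LS_K$. The next lemma is the classical optimality argument for SRPT.

\begin{lemma}\label{lem:dom}
At all times and for all $s$, the truncated volume $\Lambda(s)$ of $\LS_K$ is at most that of any slow schedule.
\end{lemma}
\begin{proof}
Let $L_q$ be the sum of all residuals except the $q$ largest, so that $\Lambda(s)=\min_{q\ge0}(qs+L_q)$. Under $\LS_K$, $L_q$ falls at rate at least $1-a$ whenever it is positive. Under a slow schedule, it falls at rate at most $1-a$. An arrival of size $p_j$ replaces $L_q$ by $\min(L_q+p_j,L_{q-1})$, where $L_{-1}=\infty$, and this update is monotone. So every $L_q$ is at most as large under $\LS_K$ as under the slow schedule, at all times.
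\end{proof}

If $\delta=0$, then $\LS_K$ is SRPT. Assume $\delta>0$, and define
\[
\sigma_0=\infty,\qquad\sigma_1=\delta,\qquad\sigma_2=\min\{\delta,\ M(\delta)/\kappa^2\},\qquad\sigma_{i+1}=\sigma_i/2\quad(i\ge2).
\]
Let $m_i=\lceil\delta(\sigma_i)/\sigma_{i+1}\rceil$. Then $m_0=1$. By Lemma~\ref{lem:hedge}, $\delta(\sigma_1)\le\sigma_2$, so $m_1\le1$. A job has \emph{class} $i$ if its size lies in $[\sigma_{i+1},\sigma_i)$.

\begin{lemma}\label{lem:classes}
For every job $j$, $\ \Lambda_j-\Lambda^*_j\le\sum_{i\ge0}m_i\min(p_j,\sigma_{i+1})$.
\end{lemma}
\begin{proof}
Let $t=r_j$ and $s=p_j$, and let $\ell$ be the class of $j$. Consider the jobs that arrived before $j$. Let $q$ be the number of them whose residual under SRPT at time $t$ exceeds $s$. Let $J$ be the set of the others, and let $\beta$ be their total residual under SRPT. Then $\Lambda^*_j=qs+\beta$. We write $p(X)$ for the total size of a set $X$.

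\medskip\noindent\textbf{Step 1: recent small jobs.} Let $v\le t$, and let $X$ be the set of jobs of $J$ that are released in $[v,t]$ and have size less than $\sigma$. We claim that
\begin{equation}\label{eq:window}
p(X)-\int_v^t(1-a)\le\beta+\delta(\sigma).
\end{equation}
Let $T$ be the set of times in $[v,t]$ at which $\LS_K$ has an active job of $X$. At these times the committed job has residual less than $\sigma$. So $\int_v^t(1-a)\ge|T|-\delta(\sigma)$.

Let $v'$ be the supremum of $[v,t]\setminus T$, or $v'=v$ if this set is empty. Then $(v',t]\subseteq T$. The jobs of $X$ released before $v'$ are completed by $\LS_K$ by time $v'$, so their total size is at most $|T\cap[v,v']|$. The other jobs of $X$ receive at most $t-v'$ from SRPT by time $t$, so their total size is at most $t-v'+\beta$. Hence $p(X)\le|T|+\beta$, which proves~\eqref{eq:window}.

\medskip\noindent\textbf{Step 2: a slow schedule.} For each class $i<\ell$, discard from $J$ its $m_i$ latest jobs of class $i$, or all of them if there are fewer. Let $J'$ be the remaining set. Consider a slow schedule that serves only $J'$ and uses its whole capacity whenever it has work.

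If its total residual on $J'$ at time $t$ is positive, then it equals $p(Y)-\int_v^t(1-a)$. Here $v$ is the start of its current busy period, and $Y$ is the set of jobs of $J'$ released in $[v,t]$. Let $i$ be the class of the largest job of $Y$.
\begin{itemize}[nosep]
\item If $i\ge\ell$, then~\eqref{eq:window} with $\sigma=\sigma_\ell$ bounds this residual by $\beta+\delta(\sigma_\ell)$.
\item If $i<\ell$, then $m_i$ jobs of class $i$ were discarded, and all of them are released in $[v,t]$. Their total size is at least $m_i\sigma_{i+1}\ge\delta(\sigma_i)$. For $\sigma=\sigma_i$, the set $X$ contains both these jobs and $Y$. So~\eqref{eq:window} bounds the residual by $\beta$.
\end{itemize}

\medskip\noindent\textbf{Step 3: conclusion.} Each job outside $J'$ contributes at most $s$ to the truncated volume. By Lemma~\ref{lem:dom},
\[
\Lambda_j\le s\Big(q+\sum_{i<\ell}m_i\Big)+\beta+\delta(\sigma_\ell)\le\Lambda_j^*+\sum_{i<\ell}m_is+m_\ell\sigma_{\ell+1}.
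\]
The lemma follows, since $s\le\sigma_{i+1}$ for $i<\ell$ and $\sigma_{\ell+1}\le s$.
\end{proof}

\subsection{Consistency}

By~\eqref{eq:excess} and Lemmas~\ref{lem:hedge} and~\ref{lem:classes},
\[
\ALG-\OPT\le\frac Q{\kappa^2}+M(\delta)+\sum_{i\ge1}m_iM(\sigma_{i+1}).
\]
The Cauchy--Schwarz inequality gives $M(\sigma)\le\sqrt{\sigma Q}$, and Lemma~\ref{lem:hedge} gives $\delta\le Q/\kappa^3$. Hence $\sigma_2\le Q\kappa^{-7/2}$.

\medskip\noindent\textbf{The lower-order terms.} We have $m_1\le1$, and $m_i\le1+2M(\sigma_i)/(\kappa^2\sigma_i)$ for $i\ge2$. The thresholds decrease geometrically from $\sigma_2$ on, so
\[
\sum_{i\ge1}M(\sigma_{i+1})=O\big(\sqrt{\sigma_2Q}\big)=O(Q\kappa^{-7/4}).
\]
Since $M(\sigma)/\sigma$ is non-increasing, Hardy's inequality gives
\[
\sum_{i\ge2}\frac{M(\sigma_i)^2}{\sigma_i}\le2\int_0^\infty\Big(\frac{M(\sigma)}\sigma\Big)^2d\sigma\le8Q .
\]
Therefore $\sum_{i\ge1}m_iM(\sigma_{i+1})=O(Q\kappa^{-7/4})$.

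\medskip\noindent\textbf{The main term.} Let $Q_1=\int_0^\delta n_s^2\,ds$ and $Q_2=Q-Q_1$. By Lemma~\ref{lem:hedge} with $\sigma=\delta$, we have $\delta\le\sigma_2+\frac8{27}\kappa^{-3}Q_2$. So
\[
M(\delta)\le\sqrt{\delta Q_1}\le\sqrt{\sigma_2Q}+\Big(\frac2{3\kappa}\Big)^{3/2}\sqrt{Q_1Q_2}\le Q\kappa^{-7/4}+\Big(\frac2{3\kappa}\Big)^{3/2}\frac Q2 .
\]
Since $Q\le2\,\OPT$, the consistency is at most $1+(\frac2{3K})^{3/2}+O(K^{-7/4})$.\qed

\section{The lower bounds on one machine}\label{app:lb}

\subsection{Deterministic algorithms with unit weights}

We prove the lower bound of Theorem~\ref{thm:single}. Let $n=\lceil\frac32R\rceil$, $\delta=\frac2{3R}$ and $m=\lceil n/\sqrt\delta\rceil$. The instance has $n$ jobs of size $1$ released at time $0$, and $m$ jobs of size $\delta$ released at time $1$. Run a deterministic $R$-robust algorithm on it with a correct forecast.

No job completes before time $1$. Let $e$ be the work received by the first $n$ jobs by time $1$, and let $\zeta=1-\max_je_j$. Apart from the most advanced job, they have received at most $\zeta$ in total. In~\eqref{eq:smith}, the first sum is at most $1$, and the pairs containing the most advanced job contribute at most $\zeta$. The other pairs contribute at most $\frac{n-2}2\zeta$, since a minimum is at most an average. So $\Phi(e)\le1+n\zeta/2$. By Lemma~\ref{lem:freeze}, $n\le R(1+n\zeta/2)$, that is,
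\[
\zeta\ge\frac2R-\frac2n\ge\delta .
\]

Thus the residuals $x_j=1-e_j$ of the first $n$ jobs are all at least $\delta$. One unit of work lowers $\Phi$ by at most $n$, so $\Phi(x)\ge n(n-1)/2$. Applying~\eqref{eq:smith} from time $1$ on,
\[
\ALG\ge(n+m)+\frac{n(n-1)}2+\frac{m(m+1)}2\,\delta+nm\delta .
\]
The schedule that finishes one job at time $1$ and then runs the new jobs first has the same cost, with $(n-1)m\delta$ in place of $nm\delta$. So $\ALG-\OPT\ge m\delta\ge n\sqrt\delta$, and $\OPT\le n^2(1+O(R^{-1/2}))$. The consistency is therefore at least
\[
1+\frac{\sqrt\delta}n\big(1-O(R^{-1/2})\big)=1+\Big(\frac2{3R}\Big)^{3/2}-O(R^{-2}).
\]
Together with Appendix~\ref{app:ls}, this gives the first formula of Theorem~\ref{thm:single}. Inverting it gives the second.\qed

\subsection{Randomized algorithms}

We prove Theorem~\ref{thm:rand}. Let $x=\frac1{6R}\le\frac1{12}$. The forecast consists of three jobs with
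\[
(r_1,p_1,w_1)=(0,x,x),\qquad(r_2,p_2,w_2)=(0,1,1),\qquad(r_3,p_3,w_3)=(x,x^{1/2},x^{-1/2}).
\]
Let $e_1$ and $e_2$ be the random amounts of work received by time $x$ when this forecast is correct.

\medskip\noindent\textbf{Step 1: the algorithm hedges.} Consider instead the true instance that has only jobs $1$ and $2$, with sizes $x$ and $x^2$. Its optimum is at most $x^2+x(x^2+x)\le3x^2$. For every choice of the random bits with $e_2<x^2$, the two runs agree before time $x$, so job $2$ costs at least $x$. Robustness gives $x\Pr[e_2<x^2]\le3Rx^2$, that is, $\Pr[e_2<x^2]\le\frac12$.

\medskip\noindent\textbf{Step 2: hedging is costly.} Return to the correct forecast. Running the jobs in the order $1,3,2$ costs
\[
B=x\,(x+1+x^{-1/2})+2+x^{1/2}\le3 .
\]
In the run of the algorithm, no job completes before time $x$. At that time job $1$ has residual $f=x-e_1\in[e_2,x]$, and job $2$ has residual at least $1-f$. Applying~\eqref{eq:smith} from time $x$ on, the cost minus $B$ is at least
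\[
xf-f+\min\{f,\,x(1-f)\}+\min\{x^{-1/2}f,\,x^{3/2}\}=\min\{xf,\,x-f\}+\min\{x^{-1/2}f,\,x^{3/2}\}.
\]
This is always non-negative, and it is at least $x^{3/2}$ when $e_2\ge x^2$. So the expected cost is at least $B+\frac12x^{3/2}\ge(1+\frac16x^{3/2})\,\OPT$.\qed

\section{Arbitrary polytopes}\label{app:psp}

\subsection{The upper bound}

Let $K\ge8$, $\eta=K^{-7/6}$, $\lambda=1-\eta$ and $\mu=K\eta=K^{-1/6}$. Fix an optimal schedule $\hat y$ of the forecast, with completion times $\hat C_j$, cost $\hat A$ and work $\hat g(t)$. In this section we define, for the forecast instance,
\[
\Gamma(t)=\sum_{j:\,r_j<t}w_j\min(\hat C_j,t).
\]
We also let $\Psi(t)$ be the optimal cost of the jobs with $r_j<t$, with sizes $\hat g(t)$ and their original release dates. Both functions are non-decreasing and left-continuous. Let $\bar t=\sup\{t:\Gamma(t)>K\Psi(t)\}$, with $\bar t=0$ if this set is empty. Then $\bar t$ is finite, and $\Gamma(\bar t)\ge K\Psi(\bar t)$.

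\begin{lemma}\label{lem:quad}
$\Psi(\bar t)=O(K^{-4/3})\,\hat A$.
\end{lemma}
\begin{proof}
Write $t=\bar t$, $\Gamma=\Gamma(t)$ and $\Psi=\Psi(t)$, and assume $t>0$. Let $X=\sum_{j:\hat C_j\le t}w_j(\hat C_j-r_j)$. Call job $j$ \emph{waiting} if $r_j<t/4$ and $\hat C_j>t$, and let $W$ be the total weight of the waiting jobs. Since $\sum_{j:r_j<t}w_jr_j\le\Psi$, we have $\Gamma\le X+Wt+4\Psi$. As $\Psi\le\Gamma/8$, this gives $\max(X,Wt)\ge\Gamma/4$.

We construct a schedule for the residual sizes $\hat p-\hat g(t)$ with the original release dates. From time $t$ on, it follows $\hat y$. The jobs with $\hat C_j\le t$ now have size $0$, which saves $X$.

If $W>0$, we save more. Let $h=t/8$. For $i\ge0$, let group $i$ consist of the waiting jobs with $\hat C_j\in(t+ih,\,t+(i+1)h]$. By Markov's inequality, waiting jobs of total weight at least $W/2$ have $\hat C_j\le2\hat A/W$. These jobs lie in at most $2\hat A/(Wh)$ groups. So some group $i$ has weight at least $W^2h/(4\hat A)$. During $[t/4,t/2]$, give this group the work that $\hat y$ gives it during $[t+(i-1)^+h,\ t+(i+1)h]$. Every job of the group then completes by time $\max\{t/2,\ t+(i-1)h\}$, which is at least $h$ earlier than before. This saves at least $(Wt)^2/(256\hat A)$.

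Since $\Gamma\le\hat A$, in both cases the cost $A'$ of our schedule satisfies $\hat A-A'\ge\Gamma^2/(4096\hat A)$. On the other hand, $\hat y$ is optimal, so~\eqref{eq:share} gives $\sqrt{\hat A}\le\sqrt{A'}+\sqrt\Psi$. Hence
\[
\frac{\Gamma^2}{4096\,\hat A}\le\hat A-A'\le2\sqrt{\hat A\,\Psi}\le2\sqrt{\hat A\,\Gamma/K}.
\]
So $\Gamma=O(K^{-1/3})\hat A$, and $\Psi\le\Gamma/K=O(K^{-4/3})\hat A$.
\end{proof}

\paragraph{The algorithm.} Let $y^\circ$ be a schedule that attains $\Psi(\bar t)$, with completion times $C^\circ_j$. Set $C_j^\circ=0$ if $r_j\ge\bar t$. Let $y^{\PF}$ be the schedule of PF on the true instance, with completion times $C^{\PF}_j$. It can be simulated online on any clock that does not run ahead of real time, because a job completes in reality no later than in the simulation.

A \emph{mismatch} is any observation that contradicts the forecast. This includes a missing, unexpected or different arrival, a job that completes early, and a job that outlasts its predicted size. Until the time $\tau$ of the first mismatch, the algorithm runs
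\[
y(t)=\eta\,y^\circ(\mu t)+\begin{cases}\lambda\big(1-\frac1K\big)\,\hat y(\lambda t)+\frac\lambda K\,y^{\PF}\big(\frac{\lambda t}K\big)&\text{if }\lambda t<\bar t,\\[2pt]\lambda\,\hat y(\lambda t)&\text{otherwise.}\end{cases}
\]
From time $\tau$ on, it runs $y^{\PF}(t-\tau)$.

\paragraph{Consistency.} If the forecast is correct, there is no mismatch. The terms with $\hat y$ give job $j$ the work $p_j-\hat g_j(\bar t)/K$ by time $\hat C_j/\lambda$. The term with $y^\circ$ gives it $\hat g_j(\bar t)/K$ by time $C_j^\circ/\mu$. So
\begin{equation}\label{eq:gen}
C_j\le\hat C_j/\lambda+C_j^\circ/\mu .
\end{equation}
By Lemma~\ref{lem:quad}, $\ALG\le\OPT/\lambda+\Psi(\bar t)/\mu=(1+O(K^{-7/6}))\,\OPT$.

\paragraph{Robustness.} If there is no mismatch, the forecast is correct. Otherwise $C_j\le\tau+C_j^{\PF}$ for all $j$, and $\tau\le r_j$ for the jobs not released before $\tau$. By Theorem~\ref{thm:known}(c),
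\[
\ALG\le Z+5\,\OPT,\qquad\text{where}\qquad Z=\sum_{j:\,r_j<\tau}w_j\min(C_j,\tau).
\]

If $\lambda\tau\le\bar t$, then PF has been simulated throughout. So $\min(C_j,\tau)\le KC_j^{\PF}/\lambda$, and $Z\le4K\,\OPT/\lambda$.

Now let $\lambda\tau>\bar t$. Before $\tau$, the run agrees with the run on the correct forecast. So by~\eqref{eq:gen}, $\min(C_j,\tau)\le\min(\hat C_j/\lambda,\tau)+C_j^\circ/\mu$. The jobs released in $[\lambda\tau,\tau)$ have $\tau\le r_j/\lambda$. Therefore
\[
Z\le\frac{\Gamma(\lambda\tau)}\lambda+\frac\OPT\lambda+\frac{\Psi(\bar t)}\mu\le\Big(\frac K\lambda+\frac1\mu\Big)\Psi(\lambda\tau)+\frac\OPT\lambda ,
\]
where the second inequality uses the definition of $\bar t$. Every job released before $\lambda\tau$ has $p_j\ge\frac12\hat g_j(\lambda\tau)$. Indeed, either it completed before $\tau$ with its predicted size, or it has received this much work. So $\Psi(\lambda\tau)\le2\,\OPT$.

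In both cases $\ALG=O(K)\,\OPT$. Taking $K$ to be a small constant multiple of $R$ proves the upper bound of Theorem~\ref{thm:psp}.\qed

\subsection{The lower bound}

Let $n\ge64$ be the smallest integer such that $z=n^{-1/2}$ satisfies $R\le\frac12z^{-3}$. Then $z=\Theta(R^{-1/3})$. Let $b=z^{1/2}$.

\paragraph{The instance.} It has the following \emph{main jobs}, where $j=1,\dots,n$.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
job & release date & size & weight\\\midrule
$G$ & $0$ & $z$ & $z^3$\\
$B$ & $z$ & $b$ & $1/b$\\
$M_j$ & $z+b+(j-1)z^2$ & $z^2$ & $8z^2$\\
$D$ & $z+b+1$ & $1$ & $8$\\
$T$ & $z+b+2$ & $20/z$ & $8z$\\
\bottomrule
\end{tabular}
\end{center}
It also has $n$ \emph{passengers}. Passenger $j$ has release date $0$, weight $z^2$ and size $c_j=z+b+jz^2$. The passengers have total weight $1$.

Each main job has a \emph{mode}, which is a rate vector that gives this job rate $1$. The modes of $B,M_1,\dots,M_n$ also give rate $1$ to every passenger. The mode of $M_j$ gives a further rate $1/z$ to passenger $j$. All other rates are $0$. The polytope is the downward closure of the convex hull of the modes.

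The \emph{reference schedule} runs the mode of each main job from its release date until it completes. These slots are consecutive. Passenger $j$ completes together with $M_j$, at time $c_j$. The cost of the reference schedule is $A_0=O(1)$.

Run a deterministic $R$-robust algorithm with a correct forecast. At each time, its rate vector is dominated by a combination of modes with shares $\theta_i(t)\ge0$ that sum to at most $1$. Let $y_i(t)\le\theta_i(t)$ be the rate that main job $i$ actually receives. Let $\zeta\in[0,z]$ be the residual of $G$ at time $z$. During $[0,z]$, the modes other than that of $G$ run for a total time of at most $\zeta$.

\medskip\noindent\textbf{Step 1: $\zeta\ge z^4$.} Suppose not. Then each passenger receives at most $z^4(1+1/z)<b$ by time $z$, so no job completes before $z$. The work done by time $z$ can be scheduled by first running the other modes and then that of $G$, at cost at most $\zeta+z^4<2z^4$. Lemma~\ref{lem:freeze} gives $z<2Rz^4\le z$, a contradiction.

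\medskip\noindent\textbf{Step 2: the passengers gain little.} For $i\in\{B,M_1,\dots,M_n\}$, call $\theta_i-y_i$ the \emph{empty share} of mode $i$. Let $\xi$ be the integral of all the empty shares over $[0,c_n]$. Let $\xi_j$ be the part of $\xi$ due to $M_j$, and let $\zeta'$ be the part due to times after $z$. Then $\xi\le\zeta+\zeta'$.

Suppose that passenger $j$ completes at time $c_j-u_j$ with $u_j>0$. The jobs $B,M_1,\dots,M_n$ are released no earlier than $z$, and $M_j$ is released at $c_j-z^2$. So the work received by the passenger satisfies
\[
c_j\le(c_j-u_j-z)^++\xi+\frac{(z^2-u_j)^++\xi_j}z ,
\]
which is equivalent to
\[
\min(u_j,c_j-z)+\frac{\min(u_j,z^2)}z\le\xi+\frac{\xi_j}z .
\]
If $u_j\le z^2$, this gives $u_j\le z\xi+\xi_j$. If $u_j>z^2$, then since $\xi\le z+\zeta'$ it gives $\min(u_j,c_j-z)\le\zeta'+\xi_j/z$. As $u_j\le c_j\le2(c_j-z)$, we then have $u_j\le2(\zeta'+\xi_j/z)$.

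In both cases $u_j\le z\xi+\xi_j+2\zeta'+2\xi_j/z$. Multiply by the weight $z^2$ and sum over $j$, using $\sum_j\xi_j\le\xi$. The passengers save, compared with the reference schedule, at most
\[
4z\xi+2\zeta'\le4z\zeta+6\zeta' .
\]

\medskip\noindent\textbf{Step 3: the main jobs lose.} We use mean busy times~\cite{Goe97}. Let $J$ be the set of main jobs other than $G$, and let $d_i=w_i/p_i$. For $t\ge z$, let $\omega(t)$ be the weight of $J$ that remains at time $t$ in the reference schedule, counted fractionally. Then $\omega$ has slope $-d_i$ on the slot of job $i$. The densities $d_i$ are non-increasing along the slots, so $\omega$ is convex. Hence $d_it+\omega(t)\ge\alpha_i$ for all $t\ge z$, where $\alpha_i$ is the constant value of the left side on the slot of $i$.

Since $y_i\le1$, we have $C_i\ge\frac{p_i}2+\frac1{p_i}\int t\,y_i(t)\,dt$. Therefore
\[
\sum_{i\in J}w_iC_i\ge\sum_{i\in J}\Big(\frac{w_ip_i}2+\alpha_ip_i\Big)-\int_z^\infty\omega(t)\sum_{i\in J}y_i(t)\,dt .
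\]
The reference schedule attains equality, and it has $\sum_{i\in J}y_i=1$ wherever $\omega>0$. So the jobs of $J$ lose at least $\int_z^\infty\omega\,(1-\sum_{i\in J}y_i)\,dt$ compared with it.

The factor $1-\sum_{i\in J}y_i$ is at least $y_G$ plus the empty shares. The function $\omega$ is non-increasing, and $\omega\ge8$ on $[z,c_n]$ because of job $D$. So the loss on $J$ is at least $\zeta\,\omega(C_G)+8\zeta'$. Job $G$ itself loses $z^3(C_G-z)$.

\medskip\noindent\textbf{Step 4: conclusion.} By Steps~2 and~3,
\[
\ALG-A_0\ge z^3(C_G-z)+\zeta\,\big(\omega(C_G)-4z\big),\qquad\text{with }z^4\le\zeta\le z .
\]
We distinguish three cases.
\begin{itemize}[nosep]
\item If $C_G\le z+b/2$, then $\omega(C_G)\ge\frac1{2b}+8$. The right side is at least $z^4/(2b)=\frac12z^{7/2}$.
\item If $C_G$ lies between $z+b/2$ and the midpoint of the slot of $T$, then $\omega(C_G)\ge4z$. The right side is at least $z^3b/2=\frac12z^{7/2}$.
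\item Otherwise $C_G-z\ge10/z$, and the right side is at least $10z^2-4z^2\ge\frac12z^{7/2}$.
\end{itemize}
Since $\OPT\le A_0=O(1)$, the consistency is at least $1+\Omega(z^{7/2})=1+\Omega(R^{-7/6})$. This completes the proof of Theorem~\ref{thm:psp}.\qed

\end{document}
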